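\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Riemann solutions of arbitrary strength]{Stability of Riemann solutions of arbitrary strength among bounded solutions of the 1-d full compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous, heat-conducting ideal gas in one dimension. Every solution whose density, velocity and temperature stay in a compact set of states converges to the Riemann solution of the full Euler equations. This holds in the inviscid limit, and at the hyperbolic scale for large time under periodic and localized perturbations. The waves and the perturbations may have any size, and no stability of the viscous shock profiles is assumed. We also show that a bounded vanishing viscosity sequence is strongly compact as soon as its entropy is. The proof rests on a Liouville theorem for limits with vanishing dissipation and constant entropy, which follows from a maximum principle for the anti-derivatives of the conserved quantities.
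\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In Lagrangian coordinates, the Navier--Stokes--Fourier equations for $U=(v,u,\theta)$ read
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p_x=\e\Big(\frac{\mu u_x}{v}\Big)_x,\qquad
E_t+(pu)_x=\e\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x .
\end{equation}
Here $\mu,\kappa>0$ and $1<\gamma<3$ are constants, and
\[
p=\frac\theta v,\quad e=\frac{\theta}{\gamma-1},\quad E=e+\frac{u^2}2,\quad s=\log v+\frac{\log\theta}{\gamma-1},\quad c=\sqrt{\gamma p/v}.
\]
For $\e=0$ one obtains the Euler equations $W_t+F_x=0$, where $W=(v,u,E)$ and $F=(-u,p,pu)$. Throughout, $U_\pm$ are two states whose Riemann solution $U^R(x/t)$ contains no vacuum. It consists of a contact discontinuity and two outer waves, each a shock or a rarefaction.

One expects $U^R$ to describe the solutions of \eqref{NS} as $\e\to0$ and as $t\to\infty$. For convex scalar laws the large-time statement goes back to Il'in--Ole\u\i nik \cite{IO}. Xin--Yuan--Yuan \cite{XYY} proved it for data which approach two arbitrary periodic functions at the two infinities, with no restriction on any amplitude.

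For \eqref{NS}, the results with shocks that we know of are perturbative. Kang--Vasseur--Wang \cite{KVW} treat small perturbations of weak Riemann patterns, and Yuan--Yuan \cite{YY} treat small periodic perturbations of two weak shocks. A strong shock is stable under small perturbations if it is spectrally stable \cite{MZ}. For inviscid limits with large perturbations, see \cite{FLV} for entropy waves and \cite{EEK} for weak shocks of Brenner's modification of \eqref{NS}. More is known for barotropic gases. Huang--Yuan \cite{HY} handle small periodic perturbations of strong shocks, and Mei--Yuan \cite{MY} obtain the inviscid limit to one shock of any strength.

At the inviscid level, large Riemann solutions are unique among entropy solutions of locally bounded variation \cite{CFL}, and large shocks are stable among those with strong traces \cite{LV,KV}. Neither property is known for limits of \eqref{NS}. The compactness theory of DiPerna \cite{DP} needs a large family of entropies, which the full system lacks. Hence a uniform bound on the viscous solutions gives, by these methods, only a measure-valued limit.

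We show that a uniform bound is enough. Let $\K$ be an arbitrary compact subset of $\{v>0,\ \theta>0\}$, and consider the following assumption.
\begin{itemize}
\item[(H)] $U^n$ are smooth solutions of \eqref{NS} on $\R\times[0,\infty)$ with $\e=\e_n\to0+$ and values in $\K$, and $\e_n\p_xv^n(\cdot,0)$ is bounded in $L^2_{\rm loc}(\R)$.
\end{itemize}

\begin{Thm}\label{T1}
Assume {\rm(H)}, and let $U^n(\cdot,0)$ converge in $L^2_{\rm loc}(\R)$ to the Riemann data $U_\pm$. Then $U^n(\cdot,t)\to U^R(\cdot/t)$ in $L^2_{\rm loc}(\R)$ for every $t>0$.
\end{Thm}

The next theorem concerns data of the type studied in \cite{XYY}.

\begin{Thm}\label{T2}
Let $U$ be a smooth solution of \eqref{NS} on $\R\times[0,\infty)$ with $\e=1$ and values in $\K$. Suppose that $U(\cdot,0)-U_0^\pm\in H^1(\R_\pm)$, where $U_0^\pm$ are smooth periodic functions of arbitrary periods and $W(U_0^\pm)$ has average $W(U_\pm)$. Then for every $A>0$,
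\[
\lim_{t\to\infty}\frac1t\int_{-At}^{At}|U(x,t)-U^R(x/t)|^2\,dx=0 .
\]
\end{Thm}

The last theorem holds for general data.

\begin{Thm}\label{T3}
Assume {\rm(H)}. If $s(U^n)$ converges in $L^1_{\rm loc}$, then a subsequence of $U^n$ converges almost everywhere to an entropy solution of the Euler equations.
\end{Thm}

The uniform bound is a hypothesis in all three theorems, and we do not prove it. It is known for large perturbations of a constant state \cite{LL} and in the perturbative cases above. Theorems \ref{T1} and \ref{T2} reduce the large-data problem to this bound. They give no rate, and they do not assert convergence to a viscous profile inside a shock layer.

The \textbf{main difficulty} is that a strong viscous shock under a large perturbation might pulsate and emit sound forever. The relative entropy method works only if this sound is dissipated. At distance $L$ from the shock, viscosity removes the wavelengths below $\sqrt{\e L}$, and the longer ones must be removed by nonlinear steepening. However, oscillations of the entropy can prevent steepening \cite{TY}. Even at constant entropy, conservation of mass, momentum and energy allows persistent oscillations \cite{LP}.

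The proof has \textbf{two key elements}. First, heat conduction makes the entropy nearly constant on each side of a moving front, at a suitable intermediate scale. Second, limits with vanishing dissipation and constant entropy obey a maximum principle for their anti-derivatives, which general weak solutions do not. Near the minimum of a Riemann invariant, this principle yields Lipschitz regularity and then a Liouville theorem. It follows that the front dissipates exactly as a Rankine--Hugoniot shock of the same speed.

Several ingredients are borrowed. The use of a moving front and Lemma \ref{hugoniot} follow \cite{LV,KV}. The treatment of contacts and rarefactions follows \cite{CFL}. Viscosity inequalities for anti-derivatives were used for scalar laws in \cite{DOW}, and our way of avoiding exceptional sets is modelled on \cite{ACP}. A Liouville theorem for $2\times2$ systems with all entropies conserved is proved in \cite{AMT}.

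\section{Preliminaries and adiabatic limits}

We enlarge $\K$ so that it contains the range of $U^R$ and is symmetric under $u\mapsto-u$. We write $z=(x,t)$, and $Q_h(z)$ is the square with center $z$ and half side $h$. The one-dimensional maximal operator is $M$, and $D=|\e||U_x|^2$. Subsequences are not relabelled.

\begin{Lem}\label{basic}
Smooth solutions of \eqref{NS} with values in $\K$ have the following properties.
\begin{itemize}
\item[(i)] For smooth $f$ one has $f(s)_t=g_x+O(D)$ with $|g|\le C(\e D)^{1/2}$. For $f(s)=s$ the source is nonnegative.
\item[(ii)] $\int_{Q_\e}(u_x^2+\theta_x^2)\le C$, and $\inf_{\bar U}\fint_{Q_h}|U-\bar U|^2\le C\int_{Q_h}|U_x|^2$ for $h\ge\e$.
\item[(iii)] Under {\rm(H)}, $D_n$ is bounded in $L^1_{\rm loc}(\R\times[0,\infty))$, and $\e_nv^n_x$ is bounded in $L^2_{\rm loc}(\R)$, locally uniformly in $t$.
\item[(iv)] If $\e_n\to0$, $\e_nD_n$ is bounded in $L^1_{\rm loc}$, and $s^n$ tends to a constant in $L^1_{\rm loc}$ of an open set, then $D_n\to0$ in $L^1_{\rm loc}$ of that set.
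\end{itemize}
\end{Lem}

For a reference state $\bar U$, write $\Delta u=u-\bar u$, and so on. Set
\[
\eta(U|\bar U)=\Delta E-\bar u\Delta u+\bar p\Delta v-\bar\theta\Delta s,\qquad j(U|\bar U)=\Delta p\,\Delta u .
\]
Then $\eta$ is comparable to $|U-\bar U|^2$. Fix $c_2$ which bounds $|j|/\eta$ and all sound and shock speeds on $\K$.

\begin{Lem}\label{hugoniot}
Let $(U_*,U_+)$ be a $3$-shock. There is $c_1\in(c(U_+),c_2)$ such that $(\eta-\alpha j)(U|U_*)\le0$ in each of the following cases:
\begin{itemize}
\item[(a)] $U\ne U_+$, $0<\alpha\le1/c_1$ and $(W-\alpha F)(U)=(W-\alpha F)(U_+)$;
\item[(b)] $U=U_+$ and $\alpha=1/c_1$.
\end{itemize}
\end{Lem}

These two lemmas are proved in the appendices.

Consider the anti-derivative whose $x$-derivative is $-W(U^n)$ and whose $t$-derivative is the full flux in \eqref{NS}. Let $\Psi^n$ be its mollification at scale $\e_n$. By Lemma \ref{basic}(ii), the $\Psi^n$ are uniformly Lipschitz. If $U^n$ generates the Young measure $\nu$, with averages $\la\cdot\ra$, then, up to constants, $\Psi^n\to\Psi$ locally uniformly, where
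\begin{equation}\label{Psi}
\Psi_x=-\la W\ra,\qquad \Psi_t=\la F\ra .
\end{equation}

Fix a number $s_*$. An \emph{adiabatic limit} on a plane or half-plane $O$ is the Young measure of a sequence of solutions with values in $\K$, defined on sets exhausting $O$, such that
\[
0\ne\e_n\to0,\qquad D_n\to0\quad\text{and}\quad s^n\to s_*\quad\text{in }L^1_{\rm loc}(O).
\]
Negative $\e_n$ are allowed here. Lemma \ref{basic}(i),(ii) then hold with $|\e|$, apart from the sign of the source. The class is invariant under translations, dilations and the reflections $(x,u)\mapsto(-x,-u)$ and $(t,u)\mapsto(-t,-u)$. By a diagonal argument it is closed under weak limits. The div-curl lemma gives
\begin{equation}\label{divcurl}
\la u^2+pv\ra=\la u\ra^2+\la p\ra\la v\ra .
\end{equation}
We call $\nu$ \emph{constant} if it equals one fixed Dirac mass almost everywhere.

\begin{Prop}\label{rigid}
{\rm(i)} Every adiabatic limit on $\R^2$ is constant.

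{\rm(ii)} Every adiabatic limit on a half-plane has translates, parallel to the boundary, which converge to a constant.
\end{Prop}

Now let $\nu$ be the Young measure of a sequence satisfying (H). Then $\la s\ra$ is nondecreasing in $t$. Moreover, $\eta-\alpha j$ is the sum of $-\bar\theta s$ and an affine function of $(W-\alpha F,\alpha)$. So by \eqref{Psi}, the flux $\la\eta-\tau'j\ra$ has weak traces on a Lipschitz graph $t=\tau(x)$. We denote them by $\mathcal F^+(\bar U)$ from above and $\mathcal F^-(\bar U)$ from below.

\begin{Prop}\label{front}
Suppose that $\nu=\delta_{U_+}$ for $x>c_2t$ and that $(U_*,U_+)$ is a $3$-shock. For $0<t_*<T$ there is a graph $t=\tau(x)$, running from $(2c_2t_*,t_*)$ up to time $T$, with $1/c_2\le\tau'\le1/c_1$, such that $\nu=\delta_{U_+}$ to its right and $\mathcal F^+(U_*)\le0$.
\end{Prop}

Section 3 derives the theorems from these propositions, and Proposition \ref{front} from Proposition \ref{rigid}. Section 4 proves Proposition \ref{rigid} and is independent of Section 3.

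\section{Stability of Riemann solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu$ be the Young measure of a subsequence. The inequality $\la\eta\ra_t+\la j\ra_x\le0$ for constant $\bar U$ gives $\nu=\delta_{U_\pm}$ for $\pm x>c_2t$. Let $\tilde U$ be obtained from $U^R$ by continuing the intermediate states outward across the shocks. For $x\ne0$, a direct computation using $\theta_v=-p_s$ gives
\[
\la\eta(U|\tilde U)\ra_t+\la j(U|\tilde U)\ra_x=-\tilde\theta\la s\ra_t-\tilde u_x\la\Delta p-\tilde p_v\Delta v-\tilde p_s\Delta s\ra .
\]
The right side is nonpositive, since $p=e^{(\gamma-1)s}v^{-\gamma}$ is convex in $(v,s)$ and $\tilde u_x\ge0$. Near $x=0$ both $\tilde p$ and $\tilde u$ are constant. There $\la j\ra$ is the $t$-derivative of a Lipschitz function, so the contact contributes no boundary term.

Bound the region on each side by the curve of Proposition \ref{front}, or its mirror image. On a side without a shock use $x=\pm2c_2t$. Between the two curves we obtain $\int\la\eta(U|\tilde U)\ra dx\le Ct_*$ for $t_*<t<T$. Let $t_*\to0$. The curves converge, and $\nu$ equals $\delta_{\tilde U}$ between them and $\delta_{U_\pm}$ outside. The equation $v_t=u_x$ forces the fronts to move at the shock speeds. Thus $\nu=\delta_{U^R}$.

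At a fixed time $t>0$, the conservation laws give $W(U^n)\rightharpoonup W(U^R)$. The entropy inequality shows that every weak limit of $s^n$ is at least $s(U^R)$. Hence $\eta(U^n|U^R)\to0$ in $L^1_{\rm loc}(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $U^\pm$ be the smooth periodic solutions with data $U_0^\pm$, which are global by the method of \cite{KS}. Subtract the equations for $v,u,\theta$ satisfied by $U$ and $U^\pm$. Multiply them by $\Delta v$, $N\Delta u$, $\Delta\theta$, with the weight $e^{-|x-y|}$. For large $N$ the viscous term absorbs $|\Delta\theta|(\Delta u_x)^2$. Gronwall's lemma then gives, for each $t$,
\[
\int e^{-|x-y|}|U-U^\pm|^2(x,t)\,dx\to0\qquad\text{as }y\to\pm\infty .
\]
In particular $U^\pm$ take values in $\K$. Integrating \eqref{A1} and \eqref{A2} over a period shows that $U^\pm_x$ is square integrable over a period and all $t>0$. Hence $U^\pm(\cdot,t_i)\to U_\pm$ uniformly along some $t_i\to\infty$.

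Given $T_n\to\infty$, let $i=i(n)\to\infty$ slowly. Put $S_n=T_n-t_i$ and $U^n(x,t)=U(S_nx,t_i+S_nt)$. Then $U^n(\cdot,0)$ tends to the Riemann data. The last condition in (H) follows from Lemma \ref{basic}(iii) applied to $U(S_nx,S_nt)$. Now use Theorem \ref{T1} at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Almost every $z$ is a Lebesgue point of $\nu$ and of $\lim s^n$ at which the limit measure of $D_n$ gives mass $o(h)$ to $Q_h(z)$. A diagonal blow-up shows that $\nu_z$, as a homogeneous Young measure, is an adiabatic limit on $\R^2$. It is a Dirac mass by Proposition \ref{rigid}(i).
\end{proof}

\subsection{Traces at an intermediate scale}

\begin{Lem}\label{trace}
Assume {\rm(H)}, and let $\tau_n$ be uniformly Lipschitz functions from a bounded interval to $[t_*,T]$. There are $L_n$ with $\e_n\ll L_n\ll1$, and sets $G_n$ whose complements have measure $o(1)$, with the following property. Rescale by $L_n$ around $(x_n,\tau_n(x_n))$, where $x_n\in G_n$. Along a subsequence:
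\begin{itemize}
\item the graphs converge to a line $t=\alpha x$, on which the limit $\Psi$ is affine;
\item the solutions generate an adiabatic limit on each side of this line, with a separate value of $s_*$ on each side;
\item the rescaled $\e D$ is bounded in $L^1_{\rm loc}(\R^2)$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $f$ be the derivative of $x\mapsto(\tau_n(x),\Psi^n(x,\tau_n(x)))$, which is bounded. Let $\mathbb E_\lambda$ be the dyadic averaging operator at scale $\lambda$. There are arbitrarily many disjoint ranges of scales $[\e\ell,\e\ell^7]$ with $\ell\to\infty$ and $\e\ell^7\to0$. By orthogonality and Lemma \ref{basic}(iii), one of them satisfies
\begin{equation}\label{pigeon}
\|\mathbb E_{\e\ell}f-\mathbb E_{\e\ell^7}f\|_{L^2}+\iint_{\e\ell<|t-\tau_n(x)|<\e\ell^7}D\longrightarrow0 .
\end{equation}
Take $L_n=\e\ell^2$. The first property follows from \eqref{pigeon}. The third holds where $M(\int D\,dt)\le\ell^2$.

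It remains to control $s$. Put $\lambda=\e\ell^3$ and $Y=\e\ell^6$, so that $\lambda^2=\e Y$. For an interval $I$ of length $\lambda$, let $\lambda d_I$ be the part of the integral in \eqref{pigeon} over $2I$. Then $d_I=o(1)$ for most $I$. On either side of the graph there is a time $t'$, at distance comparable to $Y$, at which $\int_{2I}s_x^2dx\le Cd_I/\lambda$. At that time $|s-a|\le Cd_I^{1/2}$ on $2I$, for some constant $a$.

Apply Lemma \ref{basic}(i) to $(s-a)^2$, between the time $t'$ and the layer at distance $y$ to $2y$ from the graph. Here $2\e\ell\le y\le\e\ell^5$, and we use smooth cutoffs in $x$ and in $t-\tau_n(x)$. The flux terms are at most
\[
C(\e\lambda d_I)^{1/2}(Y/\lambda+\lambda/y)^{1/2}\le C\lambda d_I^{1/2}.
\]
So the mean of $(s-a)^2$ over each such layer above $I$ is at most $C(d_I+d_I^{1/2})$. Chebyshev's inequality and a diagonal argument give the sets $G_n$.
\end{proof}

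Translations along the line preserve the tangential derivative of $\Psi$. So Proposition \ref{rigid}(ii) gives states $U^a$ below and $U^b$ above the line, having the respective entropies, such that
\begin{equation}\label{RH}
(W-\alpha F)(U^a)=(W-\alpha F)(U^b)=-\frac{d}{dx}\Psi(x,\alpha x).
\end{equation}

\subsection{Proof of Proposition \ref{front}}

Here $\eta$ and $j$ are taken relative to $U_+$ unless stated otherwise. Since $|j|\le(c(U_+)+o(1))\eta$ near $U_+$, there are $b,c_0>0$ such that
\begin{equation}\label{super}
\eta-\alpha j\ge c_0\eta\qquad\text{if }\eta\le2b,\quad 0\le\alpha\le1/c_1 .
\end{equation}
Let $\eta^\flat,j^\flat,D^\flat$ be the mollifications at scale $\e$ of $\eta$, of its full viscous flux, and of $D$. Then $\eta^\flat,j^\flat$ are bounded and $-CD^\flat\le\eta^\flat_t+j^\flat_x\le0$.

\emph{Step 1. The front.} Put $t_k=t_*+k\e$, $X_0'=2c_2t_*$ and $B=X_0'+c_2T+1$. Let $X_k$ minimize
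\[
x\longmapsto bx+\int_x^B\eta^\flat(y,t_k)\,dy\quad\text{on }[X_k',B],\qquad\text{and set }X_{k+1}'=X_k+c_1\e .
\]
The graph of $\tau_n$ consists of the horizontal pieces $[X_k',X_k]\times\{t_k\}$, joined by slanted pieces of slope $1/c_1$. It stops at $t=T$ or $x=B$. By minimality,
\begin{equation}\label{sun}
\fint_{X_k}^y\eta^\flat(x,t_k)dx\le b\quad(X_k<y\le B),\qquad \int_{X_k'}^{X_k}\eta^\flat(x,t_k)dx\ge b(X_k-X_k').
\end{equation}
Apply Lemma \ref{trace}. In choosing $\ell$ we also require that the horizontal pieces with length in $[\e\ell,\e\ell^7]$ have total length $o(1)$. The first inequality in \eqref{sun} persists for $t_k<t<t_{k+1}$ up to $O(\e/(y-X_k))$. It passes to the blow-ups and their translates. Hence $\eta(U^a)\le b$ whenever $\alpha>0$.

Consider the compact set of triples $(\alpha,U^a,U^b)$ with this property which satisfy the first equality in \eqref{RH}. To each $x\in G_n$ assign measurably a triple that best matches the following data at scale $L_n$: the difference quotients of $\tau_n$ and of $\Psi^n$ along the graph, and the means of $s$ at distance $L_n$ to $2L_n$ on its two sides. The mismatch tends to zero uniformly. Let $\mathbb E_x$ denote averages in the Young measure of these triples, and let $\tau=\lim\tau_n$. We use \eqref{RH}, and the entropy inequality between distance $L_n$ and a small fixed distance from the graph. This gives
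\begin{equation}\label{fluxes}
\tau'=\mathbb E_x\alpha,\quad \mathcal F^-(U_+)\ge\mathbb E_x(\eta-\alpha j)(U^a|U_+),\quad \mathcal F^+(U_*)\le\mathbb E_x(\eta-\alpha j)(U^b|U_*).
\end{equation}

\emph{Step 2. The state ahead.} Integrate $\la\eta\ra_t+\la j\ra_x\le0$ over the region to the right of the graph. Nothing enters from $\{x>c_2t\}$, and $\mathcal F^-(U_+)\ge c_0\mathbb E_x\eta(U^a)$ by \eqref{super}. Thus $\nu=\delta_{U_+}$ in that region, and $U^a=U_+$ almost surely.

\emph{Step 3. Almost surely, $U^b=U_+$ implies $\alpha=1/c_1$.} Take a blow-up with $U^a=U^b=U_+$, and work in its variables. By Lemma \ref{basic}(iv), $D\to0$ in $L^1_{\rm loc}(\R^2)$. With \eqref{RH}, this shows that $\int(\eta^\flat dx-j^\flat dt)\to0$ over every bounded arc of the graph.

Put $g_k^2=\int_{Q_{C\e}(X_k,t_k)}|U_x|^2$. By Lemma \ref{basic}(ii), on that square $U$ is within $Cg_k$ of a constant in mean square. Also $\eta^\flat(X_k,t_k)\le b$. So \eqref{super} shows that the $k$-th slanted piece contributes at least $-C\e g_k$. Over a bounded arc, $\sum\e g_k\le C(\iint D)^{1/2}\to0$. Therefore the integral of $\eta^\flat$ over the horizontal pieces in the arc tends to zero.

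Consider first the pieces whose original length exceeds $\e\ell^7$. At most of their points the blow-up has $\alpha=0$, hence $U^b=U^a=U_+$. So the integral of $\eta^\flat$ over these pieces is $o(1)$ in the original variables. By \eqref{sun}, so is their total length. After shrinking $G_n$, the pieces longer than $\e\ell$ thus have vanishing density in all blow-ups. In a blow-up with $U^a=U^b=U_+$, the shorter pieces have vanishing density too, again by \eqref{sun}. Hence $\alpha=1/c_1$.

Almost every triple therefore falls under case (a) or (b) of Lemma \ref{hugoniot}, and has $\alpha\ge1/c_2$. In particular the limit graph does not reach $x=B$. The proposition follows from \eqref{fluxes}. \qed

\section{Rigidity of adiabatic limits}

In this section states $U=(v,u)$ lie on the isentrope $s=s_*$, and $K$ is its intersection with $\K$. Thus $p=p(v)$, $e'=-p$ and $c^2=-p'$. The Riemann invariants are
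\[
w_\pm=H(v)\pm u,\qquad H(v)=\int_v^\infty c .
\]
We write $w=w_+$, and use the same formula off the isentrope. Let $m_0\le\infty$ be the infimum of $\operatorname{ess\,inf}\la w\ra$ over all nonconstant adiabatic limits on $\R^2$. Fix a finite $m\le m_0$. Let $\A_m$ be the class of adiabatic limits with $\la w\ra\ge m$ almost everywhere.

\subsection{A maximum principle for the anti-derivatives}

Let $G=\Lambda(z)\cdot\Psi+f(z)$ with $\Lambda,f\in C^1$. We denote by $G_x[U]$ and $G_t[U]$ its derivatives computed with $(-W(U),F(U))$ in place of $(\Psi_x,\Psi_t)$.

\begin{Lem}\label{touch}
Let $\nu\in\A_m$. Then $\nu$ is supported in $K_m=K\cap\{w\ge m\}$. If $G$ has a local extremum at $z_0$, then for each choice of sign there is $U\in K_m$ with $G_t[U]=0$ and $\pm G_x[U]\ge0$ at $z_0$.
\end{Lem}

\begin{proof}
Fix a generating sequence, a small closed square $Q$, a number $N$, and a small $h_0$. Write $\e$ for $|\e_n|$, put $\sigma=(s-s_*)^2$, and define
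\[
\mathcal N(z)=\sup_{\e\le h\le h_0}\Big(\frac1h\int_{Q_h(z)}D+\fint_{Q_h(z)}\sigma\Big).
\]

\emph{Step 1.} Let $t=T(x)$ be an $N$-Lipschitz graph in $Q$. Let $\sigma_h(x)$ be a smooth average of $\sigma(x,\cdot)$ around $T(x)$ at scale $h$. Test Lemma \ref{basic}(i) with a cutoff $\chi(x)$ of width $h$, times the primitive in $t-T(x)$ of the difference of two averaging kernels. This gives
\[
\frac1h\Big|\int\chi\,(\sigma_\e-\sigma_{Ch})\,dx\Big|\le C_N(d+d^{1/2}),\qquad d=\frac1h\int_{Q_{C'h}}D .
\]
The case $h=h_0$ shows that $\int\sigma_\e dx\to0$. The general case gives
\[
\mathcal N(x,T(x))\le C_N\big(M\sigma_\e+M\tilde D+(M\tilde D)^{1/2}\big)(x),\qquad \tilde D=\int D\,dt .
\]
By the weak $(1,1)$ inequality there are $\beta_n\to0$, with $\beta_n\ge\e$, such that the measure of $\{x:\mathcal N(x,T(x))>\beta_n\}$ tends to zero, uniformly in $T$. Call $z$ \emph{good} if $\mathcal N(z)\le2\beta_n$.

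\emph{Step 2.} Let $z_n$ be good and $a>0$. We claim that, at some scales $h_n\to0$, a blow-up around $z_n$ is a constant with $w\ge m-a$.

Every blow-up at scales $\e\ll h_n\ll1$ is an adiabatic limit on $\R^2$. At the scale $\e\beta_n^{-1/2}$ it is constant, by Lemma \ref{basic}(ii). Suppose this constant has $w<m-a$. If $h\to0$ slowly, the mean of $w$ over $Q_h(z_n)$ is at least $m-o(1)$. So at some intermediate scale the mean equals $m-a<m_0$. The corresponding blow-up is constant by the definition of $m_0$.

\emph{Step 3.} By Step 2, every good point is the center of a square in whose fivefold enlargement $\{w<m-2a\}$ has density $o(1)$, uniformly. Vitali's covering lemma proves the assertion on the support.

For the second assertion, we may assume that $z_0$ is the center of $Q$ and a strict maximum point of $G$ in $Q$. Let $G_n=\Lambda\cdot\Psi^n+f$, and let $C$ exceed the Lipschitz constants of $G_n$. Choose a continuous $b_n:Q\to[0,1]$ which is $0$ where $\mathcal N\le\beta_n$ and $1$ where $\mathcal N\ge2\beta_n$. Among the $N$-Lipschitz graphs in $Q$ which start on its left side, maximize
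\[
G_n(\text{right endpoint})+C\int b_n(x,T(x))\,dx .
\]
By Step 1 the optimal endpoints $z_n$ tend to $z_0$. Prolonging the graph horizontally shows that $b_n(z_n)<1$, so $z_n$ is good. Other prolongations show that $G_n\le G_n(z_n)$ on the cone $|t-t_n|\le N(x-x_n)$. Step 2 now gives a state with $w\ge m-a$ and $G_x[U]+N|G_t[U]|\le0$. Let $a\to0$ and $N\to\infty$. Graphs starting on the right side give the other sign.
\end{proof}

\subsection{A family of conservation laws}

For a reference state $\bar U$ and $k\ge1$, define
\begin{gather*}
P=\Delta p+\bar c^2\Delta v,\qquad r^\pm=\pm\Delta u+\Delta p/\bar c,\qquad J^\pm=\bar c\eta\mp j,\\
q_k^\pm=r^\pm\pm\frac{j}{k\bar p},\qquad \G_k^\pm=\frac P{\bar c}-\frac{J^\pm}{k\bar p},\qquad k_0=\frac{4\gamma}{\gamma+1}>2 .
\end{gather*}
Note that $P$ is comparable to $(\Delta v)^2$, and that $c$ is proportional to $p^{2/k_0}$. There is a vector $\lambda=\lambda_k^\pm(\bar U)$ with
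\begin{equation}\label{lambda}
\lambda\cdot\Delta F=q_k^\pm,\qquad \lambda\cdot(\Delta F\mp\bar c\,\Delta W)=\G_k^\pm .
\end{equation}
Taylor's formula gives
\begin{equation}\label{taylor}
\G_k^\pm=\frac{\bar c}{2\bar p}\Big(\frac{(r^++r^-)^2}{k_0}-\frac{(r^\mp)^2}k\Big)+O(|U-\bar U|^3).
\end{equation}
For constant $\bar U$ we also use the anti-derivatives $R^\pm$ and $Z$, defined by
\begin{equation}\label{RZ}
R^\pm_t=\la r^\pm\ra,\quad (\p_t\pm\bar c\,\p_x)R^\pm=\la P\ra/\bar c\ge0,\qquad Z_t=\la j\ra,\quad Z_x=-\la\eta\ra .
\end{equation}
Up to affine functions, they form an invertible linear transform of $\Psi$.

Call the pairs $(+,1)$ and $(-,k)$ with $1\le k<k_0$ \emph{admissible}.

\begin{Lem}\label{algebra}
Let $U_\infty\in K$ with $w(U_\infty)=m$. For an admissible pair, for $\bar U$ close enough to $U_\infty$ and for all $U\in K_m$,
\begin{equation}\label{LP}
\G^\pm_k\le C_k(q_k^\pm)^2 .
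\end{equation}
Moreover, for a smooth function $B(\bar U)$,
\begin{equation}\label{coercive}
|U-\bar U|^2\le C(\G_1^++2\G_2^-)+B(\bar U)\big((\Delta u)^2+\Delta p\,\Delta v\big).
\end{equation}
\end{Lem}

\begin{proof}
For $U$ near $\bar U$, \eqref{LP} follows from \eqref{taylor}. By compactness, it remains to show that $\G<0$ when $\bar U=U_\infty$, $U\in K_m\setminus\{\bar U\}$ and $q=0$. Put $y=p+(k-1)\bar p$. The equation $q=0$ reads $(\pm\Delta u+k\bar p/\bar c)\,y=(k\bar p)^2/\bar c$. On this curve,
\[
\G=-\frac{\bar c}{k\bar p}\big(f(p)-f(\bar p)\big),\qquad f=\frac{(k\bar p)^4}{2\bar c^2y^2}+e-(k-1)\bar p\,v .
\]
The derivative $f'=y/c^2-(k\bar p)^4/(\bar c^2y^3)$ has the sign of $y^2/c-(k\bar p)^2/\bar c$. Now $y^2/c$ is strictly increasing for $p\ge\bar p$, since $k<k_0$. It is increasing for all $p$ if $k=1$. This leaves only the sign $-$ with $p<\bar p$. In that case $\Delta u<0$ and $\Delta H<0$, so $U\notin K_m$.

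For \eqref{coercive}, put $\pi=p/\bar p$ and compute
\[
\G_1^++2\G_2^-+\frac{\bar c}{\bar p}\big((\Delta u)^2+\Delta p\,\Delta v\big)=(3-\gamma)\,\bar c\,\bar v\Big(\frac{\pi-1}\gamma-\frac{\pi^{1-1/\gamma}-1}{\gamma-1}\Big).
\]
By strict concavity the right side is comparable to $(\Delta v)^2$, and \eqref{coercive} follows.
\end{proof}

\subsection{Regularity near the minimum of a Riemann invariant}

\begin{Lem}\label{reg}
There is $\eta_0>0$ with the following property. Let $\nu\in\A_m$ satisfy $\fint_{Q_{2h}(z)}\la|U-\bar U|^2\ra<\eta_0$, where $\bar U\in K$ and $w(\bar U)=m$. Then on $Q_h(z)$, $\nu$ is given by a Lipschitz function.
\end{Lem}

Set ${\rm var}_h(z)=\inf_{\bar U}\fint_{Q_h(z)}\la|U-\bar U|^2\ra$. We say that $\mathcal P(h,\delta)$ holds at $z$ if $\Psi$ is within $\delta h$ of an affine map on $Q_h(z)$ and $\int_{Q_{h/\delta}(z)}{\rm var}_h\le h^2$.

\medskip
\noindent\textbf{Claim.} \emph{There is $\eta_1>0$ such that the following holds. Let $\delta\le\eta_1$. Suppose that at each $z'\in Q_{h/(\eta_1\delta)}(z)$, property $\mathcal P(h,\delta)$ holds and the mean of $\la U\ra$ over $Q_h(z')$ is within $\eta_1$ of one fixed state of $K\cap\{w=m\}$. Then $\mathcal P(h',\delta')$ holds at $z$ for all $h'\in[h/2,h]$ and $\delta'\in[\delta/2,\delta]$.}

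\begin{proof}[Proof of Lemma \ref{reg}]
Rescale to $Q_2$. Put $h_i=2^{-i}h_0$ and $\delta_i=2^{-i/2}\delta_0$. Choose $\delta_0$ small, then $h_0$ such that $\sum h_i/(\eta_1\delta_i)\le1/16$. For small $\eta_0$, $\mathcal P(h_0,\delta_0)$ holds on $Q_{7/4}$. The means over $Q_{h_i}$ and $Q_{h_{i+1}}$ differ by $O(\delta_i)$. So the Claim gives $\mathcal P(h_i,\delta_i)$ on $Q_{3/2}$ for all $i$.

Now fix $i$ and halve $\delta$ repeatedly, until $h_i/\delta\ge\eta_1/16$. The losses of domain form a geometric series with sum at most $1/4$. Thus $\mathcal P(h_i,Ch_i)$ holds on $Q_{5/4}$ for all $i$. It follows that $\Psi\in C^{1,1}$ and that $\nu$ is a Dirac mass almost everywhere.
\end{proof}

\begin{proof}[Proof of the Claim]
Take a sequence of counterexamples with $\eta_1\to0$, $h=1$ and $z=0$. Then $\delta\to0$, and the local means converge uniformly to a state $U_\infty$ with $w(U_\infty)=m$. We call $\delta z$ the \emph{slow variable}. It suffices to prove that, on bounded slow sets, $\int{\rm var}_1\to0$ and $\Psi$ is within $o(\delta)$ of an affine map on every unit square. From now on $h\le1$ is a fixed dyadic number. Symbols $o(\cdot)$ refer to the sequence and may depend on $h$ and $k$.

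\smallskip
\emph{Step 1. Mollification.} Let $\varphi$ be the probability density proportional to $\exp(-\sqrt{1+|z|^2})$, and let $\varphi_h$ be its dilate. We cut it off at distance $\delta^{-1/4}$. This causes errors smaller than every power of $\delta$, which we omit. Let $\phi$ be either $\varphi_h$, of scale $l=h$, or $\varphi*\varphi_h$ with $h\le1/2$, of scale $l=1$. The latter is comparable to $\varphi$. In both cases $|\nabla^i\phi|\le C_il^{-i}\phi$. Put
\[
\bar U=\phi*\la U\ra,\qquad [f](z)=\big(\phi*\la f(\cdot|\bar U(z))\ra\big)(z),\qquad V=[\,|U-\bar U|^2].
\]
Then $V$ changes by at most a bounded factor over distance $l$, and $|\nabla^i\bar U|\le C_il^{-i}V^{1/2}$. If $f$ vanishes to second order at $U=\bar U$, then $|[f]|+l|\nabla[f]|\le CV$.

For $\phi=\varphi_h$ write $U_h,V_h,P_h,\eta_h,j_h,J_h$ for $\bar U,V,[P],[\eta],[j],[J^\pm]$. The hypothesis gives
\[
|\Psi-\phi*\Psi|\le C\delta,\qquad|\nabla\bar U|\le C_l\delta .
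\]
The mollified equations give
\begin{equation}\label{moll}
(\p_t\pm\bar c\,\p_x)w_\pm(\bar U)=\mp\p_x[P]=O(V/l),\qquad \p_t\eta_h+\p_xj_h=-P_h\,\p_xu_h .
\end{equation}
Since $\eta_h$ is comparable to $V_h$ and $|j_h|\le C\eta_h$, integration over backward cones yields
\begin{equation}\label{slice}
\int_{|x-x_0|<a/\delta}V_h(x,t_0)\,dx\le\frac{Ce^{C_ha}\,\delta}{a}\int_{Q_{Ca/\delta}(z_0)}V_h .
\end{equation}
In particular $V_1\le C\delta$, and $V_h\le C_hV_1\le C_h\delta$. The images of the measures $V_h\,dz$ under $z\mapsto\delta z$ converge to locally finite measures $\m_h\le C\m_1$.

We also have the pointwise bounds
\begin{equation}\label{point}
|R^\pm-\phi*R^\pm|\le Cl\big([(r^\pm)^2]^{1/2}+V\big),\qquad|Z-\phi*Z|\le ClV,
\end{equation}
where the reference state is frozen at the point considered. To see this, take $l=1$. The function $R^\pm$ is monotone along the line of speed $\pm\bar c$ through the point. So its value lies between its values on two nearby vertical segments, which we choose so that $\int\la r^\pm\ra^2dt\le C[(r^\pm)^2]$. The means of $R^\pm$ over such segments differ by $O(V)$. The weighted Poincar\'e inequality then gives the first bound. The second follows in the same way, since $Z$ is monotone in a cone of directions and $|\nabla Z|\le C\la\eta\ra$. In particular $|\Psi-\phi*\Psi|\le ClV^{1/2}$.

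\smallskip
\emph{Step 2. A differential inequality.} For an admissible pair put
\[
\Lambda=\bar c^{1/2}\lambda_k^\pm(\bar U),\qquad\Phi=\Phi^\pm=\Lambda\cdot(\Psi-\phi*\Psi),\qquad\mathcal D=\bar c^{-1}\p_t\pm\p_x .
\]
The weight $\bar c^{1/2}$ is that of Lax \cite{Lax}. Suppose $\Phi-f$ has a local extremum, with $f\in C^1$. By Lemma \ref{touch} and \eqref{lambda}, there is $U\in K_m$ with
\[
f_t=\bar c^{1/2}q(U)+O_l(V+\delta^2),\qquad \mathcal Df\le\bar c^{-1/2}(\G(U)-[\G])+(\Psi-\phi*\Psi)\cdot\mathcal D\Lambda .
\]
So by \eqref{LP}, at maxima and at minima alike,
\begin{equation}\label{HJ}
\mathcal Df\le C_kf_t^2-S,\qquad S=\bar c^{-1/2}[\G]-(\Psi-\phi*\Psi)\cdot\mathcal D\Lambda-C_{k,l}(V^2+\delta^4).
\end{equation}

\smallskip
\emph{Step 3. $\m_h\to0$ locally as $h\to0$.} Take $\phi=\varphi_h$ and $h'=h^9$. Let $\zeta=\zeta(\delta z)\ge0$ be a smooth cutoff. Integrals below are over a fixed bounded slow set containing its support, and we take upper limits along the sequence. First,
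\[
b(h):=\limsup\int\big(|U_{h'}-U_h|^2+h^2|\nabla U_h|^2\big)\longrightarrow0\qquad\text{as }h\to0 .
\]
Indeed, write $\la U\ra=U_1+g$. The part $U_1$ contributes $O(h^2)$. The localized $g$ is bounded in $L^2$, so $|\hat g|^2$ converges vaguely to a finite measure. The multipliers $\hat\varphi(h'\xi)-\hat\varphi(h\xi)$ and $h\xi\hat\varphi(h\xi)$ vanish at infinity, and they tend to zero boundedly as $h\to0$.

Consider the sup-convolution
\[
\hat\Phi(x,t)=\max_{t'}\Big(\Phi(x,t')-\frac\rho2(t'-t)^2\Big),\qquad\rho=\delta h^{-4}.
\]
Maximizers satisfy $|t'-t|\le Ch^2$. At a point of differentiability, $\hat\Phi_t=\rho(t'-t)$, and \eqref{HJ} applies at $(x,t')$ with $\nabla f=\nabla\hat\Phi(x,t)$. Moving the coefficients back to $(x,t)$ gives, almost everywhere,
\begin{equation}\label{ae}
\bar c^{-1/2}[\G]\le-\mathcal D\hat\Phi+C\big(\hat\Phi_t^2+hV+h|\nabla U_h|V^{1/2}\big)+o(V+\delta^2).
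\end{equation}
Let $\Phi'=\Lambda\cdot(\varphi_{h'}-\varphi_h)*\Psi$. From $\rho(t'-t)^2/2\le\Phi(x,t')-\Phi(x,t)$ we get
\[
\hat\Phi_t^2\le C(M\Phi'_t)^2+C\rho\sup_{|t'-t|\le h}|\Phi-\Phi'| ,
\]
with $M$ local in $t$. The first term has integral at most $Cb(h)$. For the second, use $|\Phi-\Phi'|\le Ch'V_{h'}^{1/2}$ and $\sup V_{h'}\le(C/h')\int_{|t'-t|<2h}V_{h'}dt'$. Its integral is at most $Ch^{-4}(hh')^{1/2}=Ch$.

Multiply \eqref{ae} by $\zeta$ and integrate by parts, using $|\hat\Phi|\le ChV^{1/2}$. We obtain $\int\zeta[\G]\le C(h+b(h)^{1/2})$ for $\G=\G_1^+$ and $\G=\G_2^-$.

Let $\mathrm{Jac}$ be the Jacobian of the first two components of a map. By \eqref{divcurl},
\[
[(\Delta u)^2+\Delta p\,\Delta v]=\mathrm{Jac}(\phi*\Psi)-\phi*\mathrm{Jac}\,\Psi .
\]
Jacobians are divergences and $\phi*\zeta-\zeta=O(h^2\delta^2)$. So the integral of this expression against $\zeta$ is $O(h^2)+O(\delta\int|\Psi-\phi*\Psi|)=O(h)$. Now \eqref{coercive} gives $\int\zeta\,d\m_h\le C(h+b(h)^{1/2})$.

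\smallskip
\emph{Step 4. Good lines.} For a segment of a slow line with speed $\pm c(U_\infty)$, put
\[
d_h=\limsup_{a\to0}\ a^{-1}\m_h(\text{the $a$-neighborhood of the segment}).
\]
Call the line \emph{good} if $\liminf_{h\to0}d_h=0$ for each of its segments. Almost every line is good, by Step 3, Lebesgue's differentiation theorem and Fatou's lemma.

We have $V_1\le C\varphi*V_h+C_h\delta^2$. So by \eqref{slice}, $V_1=o(\delta)$ along every sequence whose slow positions converge to a point of a good line. Also, for Lipschitz graphs of bounded slope whose slow images converge into the segment,
\begin{equation}\label{transfer}
\Big|\int(\eta_h\,dx-j_h\,dt)\Big|\le(Cd_h+o(1))\,\delta .
\end{equation}
To prove this, integrate the second identity in \eqref{moll} over the region swept out by translating the graph horizontally by $y$. Then average over $0<y<a/\delta$. By \eqref{slice}, the averaged flux and the two end terms are at most $Ce^{C_ha}(\delta/a)\int V_h$, the integral being over the $(Ca/\delta)$-neighborhood of the graph. The source term is bounded by the same quantity times $O(a)$. Pass to the limit along the sequence, and then let $a\to0$.

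\smallskip
\emph{Step 5. A Riccati inequality.} Take $\phi=\varphi*\varphi_h$. For $y\in\R^2$ put
\[
a^\pm(z,y)=w_\pm(U_h(z+y))-w_\pm(\bar U(z))=O_h(\delta(1+|y|)).
\]
Braces denote averages against $\varphi(y)dy$, with $V_h,P_h,J_h$ evaluated at $z+y$. Splitting each relative quantity at the intermediate state $U_h(z+y)$ gives
\[
[\G]=\big\{P_h/\bar c-J_h/(k\bar p)\big\}+\big\{\G(U_h(z+y)|\bar U)\big\}+o(V+\delta^2).
\]
For the first term, note that $J^\pm\ge\bar c(\Delta u)^2/4-CP$. Hence it is at least $c_0\{V_h\}-C_1\{J_h\}-o(V)$, for suitable constants $c_0,C_1>0$. To the second term we apply \eqref{taylor}.

Next we estimate $\mathcal D\Lambda$. When $\bar U$ varies with $w_\pm$ fixed, $d\bar u=\mp d\bar p/\bar c$. A direct computation gives
\[
d\big(\bar c^{1/2}q_k^\pm\big)=\bar c^{1/2}\Big(\frac1k-\frac1{k_0}\Big)r^\mp\,\frac{d\bar p}{\bar p},
\]
modulo constants and multiples of $j$. The remaining component of $\mathcal D\bar U$ is $O(V)$, by \eqref{moll}. Using \eqref{point}, we arrive at
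\begin{equation}\label{S}
S\ge c_0\{V_h+(a^\pm)^2\}-C_1\{J_h\}+C_2\{a^+a^-\}-C(k_0-k)\,\Theta-o(V+\delta^2),
\end{equation}
where $\Theta=\{(a^\mp)^2\}+\delta|R^\mp-\phi*R^\mp|\le C_h\delta^2$. The constants $c_0,C_1,C_2,C$ can be taken independent of $h$ and $k$.

Let the slow positions of $z_0$ converge to a point of a good line of speed $\pm c(U_\infty)$. Fix $\sigma\in\{1,-1\}$ and $T>0$. By \eqref{HJ}, there is a curve $z(\xi)$, $0\le\xi\le T/\delta$, with $z(0)=z_0$, velocity $-\sigma(\pm1,1/\bar c)+(0,\beta)$ and $\beta$ bounded, such that
\begin{equation}\label{traj}
\sigma\Phi(z(\xi))\ge\sigma\Phi(z_0)+\int_0^\xi\Big(S+\frac{\beta^2}{4C_k}\Big).
\end{equation}
Here we use the weak monotonicity theorem \cite[Chapter 4, Theorem 6.1]{CLSW}. It concerns a differential inclusion with bounded, continuous, compact convex velocity sets. If at each point, every proximal supergradient of a continuous function is nonnegative on some admissible velocity, then some trajectory keeps the function above its initial value. We adjoin the integral in \eqref{traj} as a variable, and verify the condition with $\beta=2\sigma C_kf_t$.

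Stop the curve if $\int\beta^2$ reaches $1$. Until then its slow image converges into the line. Since $V\le C\delta$, we have $|\beta|V=o(\beta^2+V)$. So \eqref{transfer} gives
\[
\Big|\int_0^\xi\{J_h\}\Big|\le(Cd_h+o(1))\delta+o(1)\int_0^\xi(V+\beta^2).
\]

The same bound without $d_h$ holds for $\{a^+a^-\}$. Indeed, $\{a^\pm\}=O_h(\delta^2)$, so up to $o(\delta^2)$ this quantity is half the average of $A^+A^-$ over $y,y'$, where $A^\pm=a^\pm(z,y)-a^\pm(z,y')$. Large $y,y'$ contribute an arbitrarily small multiple of $\delta^2$. For bounded $y,y'$, the first identity in \eqref{moll} gives
\[
\frac{dA^\pm}{d\xi}=O_h(V+\delta^2+\delta|\beta|),\qquad A^\mp=\frac{dB}{d\xi}+O_h(V+\delta|\beta|)+o(\delta).
\]
Here $B$ is a constant multiple of the mean of $w_\mp(U_h)-w_\mp(U_\infty)$ over the segment from $z+y'$ to $z+y$. Thus $B=o(1)$, and an integration by parts proves the bound.

Insert these estimates into \eqref{traj}. The terms $o(V+\beta^2)$ are absorbed, since $V\le C\{V_h\}+C_h\delta^2$. As $|\Phi|\le C\delta$, we find $\int\beta^2=O(\delta)$, so the curve is never stopped. Finally, $\Phi^2\le C\{V_h+(a^\pm)^2\}+o(V+\delta^2)$ by \eqref{point}. Hence
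\[
\sigma\Phi(z(\xi))\ge\sigma\Phi(z_0)+c_0'\int_0^\xi\Phi^2-\omega\delta,\qquad\omega=Cd_h+\frac{C(k_0-k)}\delta\int_0^{T/\delta}\Theta+o(1).
\]
If $\sigma\Phi(z_0)\ge2\omega\delta$, then $\sigma\Phi\ge\sigma\Phi(z_0)/2$ along the whole curve. The bound $|\Phi|\le C\delta$ then forces $T\Phi(z_0)^2\le C\delta^2$. Thus in all cases
\begin{equation}\label{riccati}
\sigma\Phi(z_0)\le(2\omega+CT^{-1/2})\,\delta .
\end{equation}

\smallskip
\emph{Step 6. Conclusion.} Call a slow point $\pm$\emph{flat} if the following holds for every sequence $z_0$ whose slow positions converge to it. Locally uniformly around $z_0$, one has $V_1=o(\delta)$ and $R^\pm-R^\pm(z_0)=o(\delta)$, with reference state $U_1(z_0)$.

Every point of a good line of negative speed is $-$flat. Indeed, in \eqref{riccati} choose $T$ large, then $h$ with $h+d_h$ small, then $k$ close to $k_0$. Since $|(\phi-\varphi)*\Psi|\le Ch\delta$ and $V_1=o(\delta)$, we get $R^--\varphi*R^-=o(\delta)$ locally uniformly. Normalize $\varphi*R^-(z_0)=0$ and move $z_0$ to the origin. A weak limit $R$ of $R^-/\delta$ is a function of $t+x/c(U_\infty)$ by \eqref{RZ}. It has at most quadratic growth and satisfies $R=\varphi*R$. By Fourier transform it is affine. Its value and gradient at the origin vanish, so $R=0$. This proves flatness.

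Now take a good line of positive speed, almost all of whose points are $-$flat. Use the pair $(+,1)$. Dominated convergence gives $\int\Theta=o(\delta)$. So the same argument shows that all points of this line are $+$flat.

By Fubini's theorem, almost every slow point is flat for both signs. There $\{(a^+)^2+(a^-)^2\}=o(\delta^2)$. Since $V_1\le C\{V_h+(a^+)^2+(a^-)^2\}$, it follows that $\m_1\le C\m_h$ for all $h$. By Step 3, $\m_1=0$. But then every line is good, and every point is flat for both signs. Also $Z$ has oscillation $O(V_1)=o(\delta)$ on unit squares. This proves the Claim.
\end{proof}

\subsection{Limits which are minimal on a half-plane}

\begin{Lem}\label{half}
Let $\nu\in\A_m$ satisfy $\la w\ra=m$ on a half-plane $\Pi$ with $0\in\p\Pi$.
\begin{itemize}
\item[(a)] Some translates along $\p\Pi$ converge to a constant on $\Pi$.
\item[(b)] If $\nu$ is defined on $\R^2$, some translates along $\p\Pi$ converge to a constant on $\R^2$.
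\item[(c)] If in addition $\p\Pi=\{t=\alpha x\}$ with $|\alpha|\le1/(2c_2)$, some blow-up at the origin is constant.
\end{itemize}
\end{Lem}

\begin{proof}
(a) On $\Pi$, $\nu$ is supported on $u=m-H(v)$. For two distinct states on this curve, $(\Delta u)^2+\Delta p\,\Delta v<0$ by the Cauchy--Schwarz inequality. So $\nu$ is a Dirac mass by \eqref{divcurl}. Then $v_t+H(v)_x=0$ and $H(v)_t-p_x=0$, where $H''>0$. A bounded weak solution of a strictly convex scalar law which satisfies one strictly convex entropy inequality is an entropy solution \cite{Pa,DOW}. This applies in both time directions. Hence $v$ is locally Lipschitz and constant along straight lines of speed $-c(v)$, which do not meet in $\Pi$.

If these lines are all parallel to $\p\Pi$, then $v$ is constant. Otherwise they are all half-lines issuing from $\p\Pi$, with monotonically varying direction. Then $v$ is monotone along $\p\Pi$ and has a limit at each end.

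(b) We first show that constant states spread at the speed of sound. Suppose $\nu=\delta_{\bar U}$ on $\{x>X(t)\}$, with $X$ Lipschitz. We claim that
\begin{equation}\label{speed}
\nu=\delta_{\bar U}\quad\text{on }\{x-X(t_0)>\bar c\,|t-t_0|\}\quad\text{for every }t_0 .
\end{equation}
Take $t_0=X(t_0)=0$, and normalize $Z=0$ on the constant region. Then $Z\ge0$, and $Z$ is nonincreasing in $x$. For small $b>0$ choose a smooth $g$ with $0\le g'\le1$, $g=0$ on $x\le0$, and $g\ge x-b$. Put $y(t)=\min_x(Z+bg)$, so that $y(0)=0$.

If $y-f$ has a local minimum, Lemma \ref{touch} gives a state with $j=f'$ and $\eta\le b$. Hence $|f'|\le(\bar c+o(1))b$ as $b\to0$, and so $y(t)\le(\bar c+o(1))b|t|$. At the minimizer we thus have $x\le(\bar c+o(1))|t|+b$ and $Z\le Cb|t|$. Letting $b\to0$ proves \eqref{speed}.

If $w(\bar U)=m$, the same argument applies with $x$ and $t$ exchanged and $-R^+$ in place of $Z$. Indeed, $r^+-\Delta w=\Delta p/\bar c-\Delta H$ is positive for $v\ne\bar v$, and equals $(1+o(1))P/(2\bar c)$ near $\bar U$. So on $K_m$, $r^+$ is nonnegative and vanishes only at $\bar U$. Near $\bar U$ we get $|R^+_x[U]|=|r^+-P/\bar c|/\bar c\le(1+o(1))r^+/\bar c$.

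By (a) we may assume $\nu=\delta_{\bar U}$ on $\Pi$. The two spreading results and the reflection $z\mapsto-z$ make $\nu$ constant, unless $\p\Pi$ is horizontal, vertical or characteristic. In the horizontal case, use $|j|\le c_2\eta$. In the other cases $R^+$ or $R^-$ is monotone and bounded on each line parallel to $\p\Pi$. So translates have a limit with $\la r^+\ra=0$ or $\la P\ra=0$. In the first case the limit is constant. In the second, $v=\bar v$, hence $\la u\ra=\bar u$ by \eqref{Psi}, and $u=\bar u$ by \eqref{divcurl}.

(c) We may take $\Pi=\{t<\alpha x\}$. By the proof of (a), a blow-up consists in $\Pi$ of two constants $U_L,U_R$ and a centered wave between them, with $c_L\le c_R$. Since $|j|\le c_2\eta$, it equals $U_R$ for $x>c_2|t|$ and $U_L$ for $x<-c_2|t|$. By \eqref{speed}, this extends to $x>c_R|t|$ and $x<-c_L|t|$.

Take $R^+$ relative to $U_R$, with $R^+(0)=0$. It is nondecreasing along each line of speed $c_R$. As in (b), it tends to zero along these lines as $t\to+\infty$. Thus $R^+\le0$ everywhere. On the other hand, for $t>0$,
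\[
\frac d{dt}R^+(-c_Lt,t)=\frac1{c_R}\int_{v_R}^{v_L}(c-c_L)(c_R-c)\,dv .
\]
This is positive unless $U_L=U_R$. So the blow-up is constant on $\Pi$, and hence on $\R^2$.
\end{proof}

Call a point \emph{regular} if $\nu$ is given by a Lipschitz function near it. The hypothesis of Lemma \ref{reg} is open under weak convergence. So Lemma \ref{half} and compactness give $\eta_2>0$ with the following properties. Suppose that a blow-up of $\nu\in\A_m$ at $z$ has $\la w\ra\le m+\eta_2$ on a half-plane $\Pi$, with $0\in\p\Pi$. Then:
\begin{itemize}
\item[(R1)] $z$ is regular, provided the slope of $\p\Pi$ is at most $1/(2c_2)$ in modulus;
\item[(R2)] in any case, all late members of the blow-up sequence are regular on a fixed neighborhood of some point of $\p\Pi$.
\end{itemize}

\subsection{Proof of Proposition \ref{rigid}}

Let $\nu\in\A_m$ be defined on $O$, where $O=\R^2$ or $O=\{t>\alpha x\}$ with $\alpha\le0$. The reflections reduce every half-plane to this form. For $m<\xi<m+\eta_2$, let $\Omega_\xi$ be the open set of regular points with $w<\xi$. By (R1) it contains every Lebesgue point with $\la w\ra<\xi$. In the regular set, $w$ is constant along the characteristics $dx/dt=c$.

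\emph{Step 1.} If $\Omega_\xi$ contains a horizontal interval, then it contains the parts in $O$ of the two open triangles on this base with slopes $\pm1/(2c_2)$. To see this, sweep them out by lens-shaped domains bounded by $C^1$ graphs of smaller slope. A first point of contact with the complement of $\Omega_\xi$ would be regular by (R1). The characteristic through it enters the lens, so $w<\xi$ there. This is a contradiction.

Hence the endpoints in $O$ of a component of a horizontal section of $\Omega_\xi$ move along Lipschitz curves, as long as they do not meet. By (R2) and Lebesgue's density theorem, almost every point of such a curve is regular. At those points $w=\xi$ and the curve has speed $c$.

\emph{Step 2. No such component has a left endpoint in $O$.} Consider entropy pairs $(\chi,\Xi)$ of the isentropic system, so that $\Xi_{w_\pm}=\pm c\chi_{w_\pm}$. Here $c$ is an increasing function of $w_++w_-$, and the compatibility condition is
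\[
2c\,\chi_{w_+w_-}+c'(\chi_{w_+}+\chi_{w_-})=0 .
\]
Solve the Goursat problem with $\chi=0$ on $w=\xi$ and $\chi=\xi-w$ on one line $w_-={\rm const}$. Normalize $\Xi=0$ on $w=\xi$. On that line $\chi_w$ is a negative multiple of $c^{-1/2}$. After decreasing $\eta_2$, we therefore have, on $K\cap\{m\le w<\xi\}$,
\begin{equation}\label{chi}
\chi>0,\qquad\Xi-c\chi=\int_w^\xi c'\chi\,dw_+>0 .
\end{equation}

Suppose that $(a(t),b(t))$ is a component with left endpoint in $O$. Since $a'>0$, this endpoint stays in $O$ as $t$ increases. If $b$ is finite, the flux of $\chi$ through both endpoints vanishes by Step 1. Then $\int_a^b\chi\,dx$ is a positive constant. In either case the component persists for all later times.

Choose $\xi'<\xi$ such that it contains a component of the section of $\Omega_{\xi'}$, with left endpoint $a_1(t)$. That component also persists. By \eqref{chi}, the nonnegative quantity $\int_a^{a_1}\chi\,dx$ decreases forever at a rate bounded away from zero. This is impossible.

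\emph{Step 3. Proof of} (i). Suppose $m_0<\infty$, and take $m=m_0$. Choose a nonconstant $\nu$ on $\R^2$ with $m':=\operatorname{ess\,inf}\la w\ra<m+\eta_2$. For $m'<\xi<m+\eta_2$ the set $\Omega_\xi$ is nonempty. By Step 2 and the reflection $z\mapsto-z$, it contains a whole horizontal line. By Step 1, $\Omega_\xi=\R^2$. So $\nu$ is a locally Lipschitz solution with $w\equiv m'$. Its characteristics of speed $-c$ are complete straight lines which cannot meet. Hence $\nu$ is constant, a contradiction.

\emph{Step 4. Proof of} (ii). Since $m_0=\infty$, we may take $m=\operatorname{ess\,inf}\la w\ra$. For every $\xi$ slightly larger than $m$, pick $(x_0,t_0)\in\Omega_\xi$. By Step 2, all points of $O$ to its left lie in $\Omega_\xi$. If $\alpha<0$, then $\Omega_\xi\supset O\cap\{t>t_0,\ x<x_0\}$, because right endpoints move to the right. If $\alpha=0$, then $\Omega_\xi\supset O\cap\{x<x_0-2c_2|t-t_0|\}$ by Step 1. So every limit of translates to the left along $\p O$ has $\la w\ra=m$. Lemma \ref{half}(a) completes the proof. \qed

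\appendix

\section{Proof of Lemma \ref{basic}}

Put $\zeta=\e\mu v_x/v$. Following Kanel' \cite{Ka}, we use the identities
\begin{gather}
s_t-\Big(\frac{\e\kappa\theta_x}{v\theta}\Big)_x=\frac{\e\mu u_x^2}{v\theta}+\frac{\e\kappa\theta_x^2}{v\theta^2},\label{A1}\\
\Big(\frac{\zeta^2}2-\zeta u\Big)_t+\Big(\frac{\e\mu uu_x}v\Big)_x+\frac{\e\mu\theta v_x^2}{v^3}=\frac{\e\mu v_x\theta_x}{v^2}+\frac{\e\mu u_x^2}v .\label{A2}
\end{gather}
Part (i) follows on multiplying \eqref{A1} by $f'(s)$. For a cutoff $\chi$ and a constant $a$ in the range of $s$, testing with $\chi^2$ gives
\begin{gather*}
\iint\chi^2\e(u_x^2+\theta_x^2)\le C\iint|s-a|\,|\chi\chi_t|+C\e\iint\chi_x^2,\\
\iint\chi^2\e v_x^2\le C\iint\chi^2\e(u_x^2+\theta_x^2)+C\e\iint|\nabla\chi|^2(1+\zeta^2).
\end{gather*}
These give the first bound in (ii). They also give (iv), since $\zeta^2\le C\e D$. For (iii), take $\chi=\chi(x)$ and integrate \eqref{A1} and \eqref{A2} from time $0$.

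For the second bound in (ii), let $\bar W(t)$ be a smooth average of $W$ over a horizontal section of $Q_h$. The equations give $|\bar W'(t)|\le C(1+\e/h)\fint|U_x|dx$. Combine this with Poincar\'e's inequality in $x$. \qed

\section{Proof of Lemma \ref{hugoniot}}

For $0<\alpha<1/c(U_+)$, the Rankine--Hugoniot relations have exactly one solution $U(\alpha)\ne U_+$. It tends to $U_+$ as $\alpha\to1/c(U_+)$. Differentiating the relations, and using $\theta\,ds=dE-u\,du+p\,dv$, gives
\[
\frac{d}{d\alpha}s(U(\alpha))=-\frac{(p-p_+)(u-u_+)}\theta=-C\,\frac{(\pi-1)^2\sqrt{\pi+\beta}}{\pi(\beta\pi+1)},\qquad\pi=\frac p{p_+},\quad\beta=\frac{\gamma-1}{\gamma+1}.
\]
The last fraction increases with $\pi>1$, and $\pi$ decreases with $\alpha$. So $s(U(\alpha))$ is strictly convex.

The function $f(\alpha)=(\eta-\alpha j)(U(\alpha)|U_*)$ is an affine function minus $\theta_*s(U(\alpha))$. It is therefore strictly concave. It has a double zero where $U(\alpha)=U_*$. Hence $f\le0$, which is (a). Its limit at $\alpha=1/c(U_+)$ is negative, which gives (b) for $c_1$ close to $c(U_+)$. \qed

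\begin{thebibliography}{99}
\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, EMS, 2005, 3--22.
\bibitem{AMT} F. Ancona, E. Marconi, L. Talamini, \emph{Liouville type theorem and kinetic formulation for $2\times2$ systems of conservation laws}, arXiv:2502.12840.
\bibitem{CFL} G.-Q. Chen, H. Frid, Y. Li, \emph{Uniqueness and stability of Riemann solutions with large oscillation in gas dynamics}, Comm. Math. Phys. 228 (2002).
\bibitem{CLSW} F. Clarke, Yu. Ledyaev, R. Stern, P. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.
\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. 62 (2004).
\bibitem{DP} R. DiPerna, \emph{Convergence of approximate solutions to conservation laws}, Arch. Ration. Mech. Anal. 82 (1983).
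\bibitem{EEK} S. Eo, N. Eun, M.-J. Kang, \emph{Stability of a Riemann shock in a physical class: from Brenner--Navier--Stokes--Fourier to Euler}, arXiv:2411.03613.
\bibitem{FLV} C. Faile, I. Lacroix-Violet, A. Vasseur, \emph{Uniqueness and stability of entropy waves among vanishing dissipation limits from the Navier--Stokes--Fourier system}, arXiv:2610.14383.
\bibitem{HY} F. Huang, Q. Yuan, \emph{Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier--Stokes equations}, arXiv:2012.13864.
\bibitem{IO} A. Il'in, O. Ole\u\i nik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of time}, Mat. Sb. 51 (1960).
\bibitem{Ka} Ya. Kanel', \emph{On a model system of equations of one-dimensional gas motion}, Differ. Uravn. 4 (1968).
\bibitem{KV} M.-J. Kang, A. Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. 222 (2016).
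\bibitem{KVW} M.-J. Kang, A. Vasseur, Y. Wang, \emph{Time-asymptotic stability of generic Riemann solutions for compressible Navier--Stokes--Fourier equations}, arXiv:2306.05604.
\bibitem{KS} A. Kazhikhov, V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977).
\bibitem{Lax} P. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964).
\bibitem{LV} N. Leger, A. Vasseur, \emph{Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{LL} J. Li, Z. Liang, \emph{Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data}, Arch. Ration. Mech. Anal. 220 (2016).
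\bibitem{LP} A. Lorent, G. Peng, \emph{Convex integration solutions to the $p$-system with one entropy}, arXiv:2612.47080.
\bibitem{MZ} C. Mascia, K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004).
\bibitem{MY} Y. Mei, P. Yuan, \emph{Orbital stability and the vanishing viscosity limit for barotropic Navier--Stokes shocks of arbitrary strength}, arXiv:2612.44982.
\bibitem{Pa} E. Panov, \emph{Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy}, Math. Notes 55 (1994).
\bibitem{TY} B. Temple, R. Young, \emph{The nonlinear theory of sound}, preprint, 2023.
\bibitem{XYY} Z. Xin, Q. Yuan, Y. Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-d convex scalar viscous conservation laws}, arXiv:1902.09772.
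\bibitem{YY} Q. Yuan, Y. Yuan, \emph{Periodic perturbations of a composite wave of two viscous shocks for 1-d full compressible Navier--Stokes equations}, arXiv:2012.13934.
\end{thebibliography}

\end{document}
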